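\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=90pt]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}

\title{\bf The $\ln^2 g$ factor in crossing numbers on surfaces\\ persists for typical sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\bigskip

\begin{abstract}
We consider graphs with $n$ vertices and $m$ edges drawn on a closed surface of Euler genus $g\ge2$. Every such graph has a drawing with $O(m^2\ln^2g/g)$ crossings. Hubard, de Mesmay and Parlier showed that this is optimal for very dense graphs, and asked which phase transitions the crossing number undergoes as $m$ varies relative to $n$ and $g$.

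We answer this question up to constant factors. Whenever $m$ exceeds a constant multiple of $n+g$, we determine the \emph{smallest} possible crossing number. Outside one narrow window of parameters we also determine the \emph{largest} and the \emph{typical} crossing number, and they have the same order. For typical graphs the logarithmic factor requires no density: almost every cubic graph has crossing number of order $n^2\ln^2g/g$ on all surfaces with $2\le g\le(\frac12-\epsilon)n$, and the constant $\frac12$ is best possible. The proof compresses a drawing by means of a conformal metric and then takes a union bound over the compressed objects.
\end{abstract}

\hrule\bigskip

\section{Introduction}

The crossing number of a graph is the least number of edge crossings with which it can be drawn. In the plane, its order of magnitude is well understood in terms of the number $n$ of vertices and the number $m$ of edges, once $m/n$ is large. The crossing lemma \cite{ACNS,Lei} gives $\Omega(m^3/n^2)$ crossings for every graph, and this is attained by disjoint cliques. A random graph needs $\Omega(m^2)$ crossings \cite{ST}, which is the largest possible order.

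On a surface, the genus $g$ enters as a third parameter. Shahrokhi, S\'ykora, Sz\'ekely and Vrt'o \cite{SSSV1,SSSV2} proved the lower bound $\Omega(\min\{m^3/n^2,m^2/g\})$ and the upper bound $O(m^2\ln^2g/g)$. For almost thirty years it was not known whether the logarithm is needed, even for complete graphs.

\paragraph{The logarithmic factor for dense graphs.}
Hubard, de Mesmay and Parlier \cite{HMP} proved that it is needed for all sufficiently dense graphs. They use circle packings to put a hyperbolic metric on the surface in which few crossings force short edges. This technique was used by Hubard and Parlier \cite{HP} for systems of curves; see also \cite{BJP}.

The theorem in \cite{HMP} requires in particular $m\ge10^6\max\{n^{3/2},ng\}$, and disjoint cliques show that some density assumption is unavoidable. In \cite[Remark~1.2]{HMP} the authors ask for the smallest $m$ for which their bound holds. They single out, as the main open question besides the exact constants, the phase transitions of the crossing number as $m$ grows relative to $n$ and $g$.

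\paragraph{What this paper contributes.}
We determine these transitions, both for the graphs that are easiest to draw and for typical graphs. The two answers are quite different. For the easiest graphs, the full factor $\ln^2g$ appears only when $m$ exceeds $\max\{g,n^2/g\}$ by a power of $g$. For typical graphs it is already present when all degrees equal three. We also find a further transition at very high density, where a constant factor in the genus changes the typical crossing number by a factor $\ln^2n$.

A sparse random graph has no dense part to which the argument of \cite{HMP} could be applied. We use instead the method by which Gurau, Joos and Sudakov \cite{GJS} disproved large $N$ factorization for random tensors. They show that a random graph admits no good Wick pairing: they fix one pairing, bound an exponential moment of its score, and find that the resulting probability survives a union bound over all pairings. Counting arguments have also been used to bound lengths on random surfaces from below \cite{GPY}.

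Drawings are too numerous to take the place of pairings directly, because every crossing carries information. Our main new step replaces a drawing with $X$ crossings by a map into an embedded graph of bounded degree, in which the edges have total length about $\sqrt{gX}$. These maps are few enough for the union bound. To obtain them we put positive curvature on the vertices of the drawing, which prevents the vertices from crowding together.

\section{Notation and main theorem}

\paragraph{Drawings.}
Graphs are finite and simple unless stated otherwise, and $d_v$ is the degree of the vertex $v$. A surface $\Sigma$ is closed and connected, and may be orientable or not. Its Euler genus is $g=2-\chi(\Sigma)$.

In a \emph{drawing}, the vertices are distinct points and the edges are curves whose interiors avoid the vertices. There are finitely many crossings, and at each of them exactly two strands meet transversally. The least number of crossings in a drawing of $G$ on $\Sigma$ is denoted by $\cro_\Sigma(G)$. In an optimal drawing only disjoint edges cross, since any other crossing can be removed by deleting a loop or exchanging two initial segments.

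The \emph{cycle rank} of a connected graph $G$ is $|E(G)|-|V(G)|+1$. By Euler's formula, a connected graph of cycle rank $\beta$ embeds in an orientable surface of Euler genus at most $\beta$. By adding handles or crosscaps, a drawing on an orientable surface of Euler genus $h$ can be moved to any surface of Euler genus greater than $h$.

\paragraph{Typical graphs.}
Let $\cG(n,m)$ be the set of graphs on $\{1,\dots,n\}$ with $m$ edges. A statement holds for \emph{almost every} graph if the proportion of exceptions tends to zero as $n\to\infty$, uniformly in $m$. In our results the exceptional set does not depend on the surface.

We write $a\asymp b$ if $a/b$ lies between two positive absolute constants, and we indicate any other dependence by a subscript.

\paragraph{Known bounds.}
For comparison we record the earlier results. They are not used in our proofs.

\begin{proposition}[\cite{SSSV1,SSSV2,HMP}]
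Let $\Sigma$ be orientable with $\gamma\ge2$ handles, and let $G\in\cG(n,m)$. Then:
\begin{itemize}
\item $\cro_\Sigma(G)=O(m^2\ln^2\gamma/\gamma)$;
\item if $m\ge\max\{8n,64\gamma\}$, then $\cro_\Sigma(G)=\Omega(\min\{m^3/n^2,m^2/\gamma\})$;
\item if $\epsilon>0$ and $m\ge10^6\max\{n^{3/2},n\gamma,n^2/\gamma^{1/2-\epsilon}\}$, then $\cro_\Sigma(G)=\Omega_\epsilon(m^2\ln^2\gamma/\gamma)$.
\end{itemize}
\end{proposition}

\paragraph{The full range of parameters.}
The logarithms in the answer are governed by the quantity
\[
M=\max\{g,\,n^2/g\},
\]
with $M=\infty$ if $g=0$. Note that $n^2/M=\min\{g,n^2/g\}$.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $A$ such that the following holds for every surface $\Sigma$ of Euler genus $g$ and all $n,m$ with $A(n+g)\le m\le\binom n2$.
\begin{enumerate}[label=\rm(\roman*)]
\item The smallest crossing number satisfies
\[
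\min_{G\in\cG(n,m)}\cro_\Sigma(G)\asymp\frac{m^2}{g+n^2/m}\,\ln^2\Big(2+\frac mM\Big).
\]
\item Suppose that $g\le n$, or that $g>n$ and $16\,g\ln n\le m\ln(n^2/g)$. Then almost every $G\in\cG(n,m)$ satisfies
\[
\cro_\Sigma(G)\asymp\max_{G'\in\cG(n,m)}\cro_\Sigma(G')\asymp\frac{m^2}{g+1}\,\ln^2\Big(2+\frac{n^2}M\Big).
\]
\item Suppose that $g>n$ and $g\ln n\ge100\,m\ln(n^2/g)$. Then every $G\in\cG(n,m)$ satisfies
\[
\cro_\Sigma(G)\asymp\frac{m^2}{g}\,\ln^2\frac mg .
\]
\end{enumerate}
For regular graphs no density assumption is needed.
\begin{enumerate}[label=\rm(\roman*),start=4]
\item For every $d\ge3$ there are $A_d,c_d>0$ with the following property. Put $\beta=(\frac d2-1)n+1$. Almost every $d$-regular graph $G$ on $n$ vertices satisfies
\[
\cro_\Sigma(G)\ge c_d\,\frac{(\beta-g)^2}{g+1}\,\ln^2(g+2)
\]
on all surfaces of Euler genus $g\le\beta-A_d\,n/\ln n$. Moreover, $\cro_\Sigma(G)\asymp_{d,\epsilon}n^2\ln^2(g+2)/(g+1)$ for $g\le(1-\epsilon)\beta$, while $\cro_\Sigma(G)=0$ for $g>\beta$.
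\end{enumerate}
\end{theorem}

Part (i) identifies the threshold sought in \cite{HMP}. As $g\to\infty$, the bound $\Omega(m^2\ln^2g/g)$ holds for all graphs if $m\ge g^\epsilon M$ for a fixed $\epsilon>0$, and it fails if $m\le g^{o(1)}M$. For $g\ge n$ the lower bound in (i) has the form of the inequality for curves in \cite{HP}, so the interest of this part lies mainly in $g<n$.

To see the transition between (ii) and (iii), fix a small $\delta>0$ and a constant $\lambda\ge2A$, and take $m\sim n^{2-\delta}$ and $g\sim m/\lambda$. If $\lambda>16/\delta$, a typical graph needs order $m\ln^2n$ crossings. If $\lambda<1/(100\delta)$, order $m$ crossings suffice for every graph.

Part (iv) shows that the factor $\ln^2g$ persists until the graph is almost embeddable. It also shows that drawings with $O(m/(g+1))$ crossings per edge, whose existence was studied in \cite{DEW}, do not exist even for typical cubic graphs.

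We do not determine the typical order in the window $\frac1{16}<\frac{g\ln n}{m\ln(n^2/g)}<100$, where we only know that it lies between the expressions in (i) and (ii). Nor do we prove a matching upper bound in (iv) when $\beta-g=o(n)$.

\section{Proof of the main theorem}

We first turn a drawing with few crossings into a short placement of the graph in a host of bounded degree. We then show that short placements are impossible for all graphs in one range and for almost all graphs in a larger one. The matching drawings come last.

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. The constant $A\ge100$ is chosen sufficiently large as the proof proceeds.

\paragraph{Surfaces with curvature bounded below.}
We use three published results. They concern a closed surface with a smooth Riemannian metric, Gaussian curvature $K$ and area form $dS$.
\begin{enumerate}[label=(F\arabic*)]
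\item (Bishop--Gromov, see \cite{Pete}.) If $K\ge-1$, then the ratio of $\area B(p,r)$ to the area of a hyperbolic disc of radius $r$ is at most $1$ and is non-increasing in $r$.
\item (Petrunin \cite[Theorem~1.1]{Petr}, in dimension two.) If $K\ge-1$, then $\int_{B(p,1)}K\,dS\le C$ for every point $p$.
\item (Kazdan--Warner \cite{KW}.) If $F$ is smooth and $\int F\,dS>0$, then $\nabla^2\rho=e^{2\rho}-F$ has a smooth solution $\rho$.\footnote{Let $\bar F>0$ be the mean of $F$ and solve $\nabla^2\rho_0=\bar F-F$. Then $\rho_0-t$ is a subsolution and $\rho_0+t$ is a supersolution for large $t$. Orientability plays no role.}
\end{enumerate}

\begin{lemma}\label{lem:net}
There is an absolute constant $\Delta\ge2$ with the following property. If $\Sigma$ carries a metric with $K\ge-1$, then there are a graph $H$ of maximum degree at most $\Delta$ embedded in $\Sigma$ and a map $\zeta\colon\Sigma\to V(H)$ such that, for all $p,p'\in\Sigma$,
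\[
\zeta(p)=\zeta(p')\ \Longrightarrow\ \dist(p,p')<1,
\qquad
\dist_H(\zeta(p),\zeta(p'))\le\Delta\big(\dist(p,p')+4\big).
\]
\end{lemma}

\begin{proof}
Let $Z$ be a maximal set of points with pairwise distances at least $\frac12$. For $z\in Z\cap B(p,1)$ the balls $B(z,\frac14)$ are disjoint, and $B(z,\frac14)\subset B(p,\frac54)\subset B(z,\frac94)$. By (F1), every unit ball therefore contains at most $\Delta$ points of $Z$, for an absolute constant $\Delta$.

Let $Z(p)$ be the set of points of $Z$ nearest to $p$. They are at distance less than $\frac12$ from $p$. Choose any $\zeta(p)\in Z(p)$; this gives the first assertion. The graph $H$ has vertex set $Z$, and $zz'$ is an edge if $Z(p)=\{z,z'\}$ for some $p$. Its degrees are at most $\Delta$.

For every $p$ with $|Z(p)|\ge2$ and every $z\in Z(p)$, fix a minimizing geodesic from $p$ to $z$ and call it a spoke. Let $q\ne p$ lie on this spoke. Following the spoke to $q$, and then any shortest path from $q$ to $Z$, gives a shortest path from $p$ to $Z$. This path is a smooth geodesic, so it equals the spoke. Hence $Z(q)=\{z\}$, and the shortest path from $q$ to $z$ is unique.

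Now suppose that two spokes meet at a point other than a common endpoint. By the previous paragraph they end at the same $z$ and share a final segment, so one contains the other. The starting point of the shorter one has two nearest points in $Z$, so the spokes are equal. Thus distinct spokes meet only at common endpoints.

This has two consequences. First, $H$ embeds in $\Sigma$, with two spokes for each edge. Second, only finitely many $p$ have $|Z(p)|\ge3$. Otherwise some three points of $Z$ would lie in $Z(p)$ for infinitely many $p$, and $K_{3,t}$ would embed in $\Sigma$ for every $t$, contrary to Euler's formula.

Join $\zeta(p)$ to $\zeta(p')$ by a path $\alpha$ of length at most $\dist(p,p')+2$ that avoids these finitely many points. The closed sets $\{t:z\in Z(\alpha(t))\}$ cover the parameter interval, and two of them meet only if the corresponding vertices are adjacent in $H$. Hence $\bigcup_tZ(\alpha(t))$ induces a connected subgraph of $H$. This set is covered by at most $\dist(p,p')+4$ unit balls centred on $\alpha$, which gives the second assertion.
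\end{proof}

\paragraph{Compressing a drawing.}
A \emph{$g$-host} is a graph $H$ of maximum degree at most $\Delta$ that embeds in a surface of Euler genus at most $g$. A \emph{placement} of $G$ is any map $\varphi\colon V(G)\to V(H)$. Its \emph{length} and its \emph{crowding} are
\[
\ell(G,\varphi)=\sum_{uv\in E(G)}\dist_H(\varphi(u),\varphi(v)),
\qquad
Q(\varphi)=\sum_{z\in V(H)}|\varphi^{-1}(z)|^2 .
\]

The length bound below is an instance of the classical length--area method, and it plays the role of the circle packing estimate in \cite{HP,HMP}. The crowding bound is what allows us to treat sparse graphs.

\begin{proposition}\label{prop:compress}
Let $G\in\cG(n,m)$ be drawn with $X$ crossings on a surface $\Sigma$ of Euler genus $g$, and let $k\ge\max\{g,3\}$. Then $G$ has a placement $\varphi$ in a $g$-host with
\[
\ell(G,\varphi)\le C\Big(m+\sqrt{k\big(X+\textstyle\sum_vd_v^2\big)}\Big),
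\qquad
Q(\varphi)\le C\Big(n+\frac{n^2}k\Big).
\]
\end{proposition}

\begin{proof}
There are four steps. We reduce to an embedded graph of bounded degree, make a neighbourhood of it flat, change the metric conformally, and choose random points.

\emph{Step 1.} Turn every crossing into a vertex. In a small disc around each $v\in V(G)$ with $d_v\ge2$, replace the ends of the edges by a plane binary tree with root $v$ and $d_v$ leaves, obtained by repeatedly halving the list of ends. Then subdivide every edge twice. The result is a simple graph $P$ of maximum degree at most $4$ embedded in $\Sigma$, and every edge $uv$ of $G$ has become a walk from $u$ to $v$ in $P$.

Let $w(f)$ be the number of times these walks use the edge $f$ of $P$. Before subdivision, the tree at $v$ has at most $2^i$ edges at depth $i\le\lceil\log_2d_v\rceil$, and each is used at most $\lceil d_v/2^i\rceil\le3d_v/2^i$ times. The $m+2X$ edges outside the trees are used once. Therefore
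\begin{equation}\label{eq:load}
\sum_{f\in E(P)}w(f)^2\le C\Big(X+\sum_vd_v^2\Big).
\end{equation}

\emph{Step 2.} Take a Euclidean unit square for every vertex and every edge of $P$. Glue two opposite sides of the square of $f=xy$ to sides of the squares of $x$ and $y$, following the cyclic orders and twists of the embedding. The interior of the resulting surface is flat. It is diffeomorphic to an open regular neighbourhood of $P$, so we regard it as an open subset of $\Sigma$.

Let $S_x$ be the closed square of side $\frac12$ concentric with the square of $x$. The squares of $x$, $f$ and $y$ form a $3\times1$ rectangle, and we let $R_f$ be the convex hull of $S_x\cup S_y$ in it. Every point lies in at most four of the sets $R_f$. By a partition of unity, $\Sigma$ has a smooth metric $\sigma_0$ that agrees with the flat one near all the $S_x$ and $R_f$. Write $K_0$ and $dS_0$ for its curvature and area form. For each $x\in V(P)$, fix a probability measure $\nu_x$ supported in $S_x$, with a smooth density at most $8$ with respect to $dS_0$.

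\emph{Step 3.} Define a measure $\mu$ and its density $\eta$ by
\[
\mu=\frac{2\pi k}{n}\sum_{v\in V(G)}\nu_v=\eta\,dS_0 .
\]
By Gauss--Bonnet, $F=\eta-K_0$ has integral $2\pi(k+g-2)>0$. Let $\rho$ be given by (F3), and equip $\Sigma$ with the metric $e^{2\rho}\sigma_0$. From now on distances and areas refer to this metric.

Its curvature satisfies $Ke^{2\rho}=K_0-\nabla^2\rho=\eta-e^{2\rho}$, that is, $K\,dS=\mu-dS$. In particular $K\ge-1$, and $\area(\Sigma)=2\pi(k+g-2)\le4\pi k$. By (F1) and (F2),
\[
\mu(B(p,1))=\int_{B(p,1)}K\,dS+\area B(p,1)\le C .
\]
Hence, for every $p\in\Sigma$,
\begin{equation}\label{eq:spread}
\sum_{v\in V(G)}\nu_v(B(p,1))\le\frac{Cn}k .
\end{equation}

\emph{Step 4.} Choose independent points $p_x$ with laws $\nu_x$. For $f=xy$, the straight segment from $p_x$ to $p_y$ lies in $R_f$ and has Euclidean length at most $3$. For fixed $t\in[0,1]$, the point $(1-t)p_x+tp_y$ has density at most $32$, because one of $t$ and $1-t$ is at least $\frac12$. By Cauchy--Schwarz,
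\[
\Exp\dist(p_x,p_y)\le96\int_{R_f}e^\rho\,dS_0\le C\sqrt{\area(R_f)} .
\]
We have $\sum_f\area(R_f)\le16\pi k$. The triangle inequality, Cauchy--Schwarz and \eqref{eq:load} now give
\[
\Exp\sum_{uv\in E(G)}\dist(p_u,p_v)\le C\sum_fw(f)\sqrt{\area(R_f)}\le C\sqrt{k\big(X+\textstyle\sum_vd_v^2\big)} .
\]
By \eqref{eq:spread} and independence, the expected number of pairs $(u,v)\in V(G)^2$ with $\dist(p_u,p_v)<1$ is at most $n+Cn^2/k$.

By Markov's inequality, in some outcome both quantities are at most three times their expectations. Take $H$ and $\zeta$ from Lemma~\ref{lem:net}, and put $\varphi(v)=\zeta(p_v)$.
\end{proof}

Large degrees can be removed by splitting vertices, as in \cite{PST}. A \emph{splitting} of $G$ is a graph $\tilde G$ together with a map $\pi\colon V(\tilde G)\to V(G)$ that sends $E(\tilde G)$ bijectively onto $E(G)$.

\begin{lemma}\label{lem:split}
In the setting of Proposition~\ref{prop:compress}, put $N=\max\{n,g\}$ and suppose that $k\le N\le m$. Then $G$ has a splitting $\tilde G$ on $2N$ vertices with a placement $\varphi$ in a $g$-host such that
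\[
\ell(\tilde G,\varphi)\le C\big(m+\sqrt{kX}\big),\qquad Q(\varphi)\le CN^2/k .
\]
\end{lemma}

\begin{proof}
Let $D=\lceil2m/N\rceil$. Replace each vertex $v$ by $\lceil d_v/D\rceil$ nearby vertices, each taking at most $D$ consecutive edges. This creates no crossing and leaves at most $n+2m/D\le2N$ vertices. Add isolated vertices to reach $2N$. The sum of the squared degrees is now at most $2mD\le6m^2/N$. Apply Proposition~\ref{prop:compress} and use $k\le N$.
\end{proof}

\paragraph{An exponential moment.}
Fix a host $H$ and a map $\varphi\colon V\to V(H)$. The next lemma says that few sets of edges on $V$ are short. It is our counterpart of the estimate for a fixed pairing in \cite{GJS}.

\begin{lemma}\label{lem:moment}
Summing over unordered pairs of distinct elements of $V$, we have
\begin{equation}\label{eq:moment}
\sum_{\{u,v\}}(2\Delta)^{-\dist_H(\varphi(u),\varphi(v))}\le Q(\varphi).
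\end{equation}
Consequently, at most $(2\Delta)^LQ(\varphi)^t/t!$ sets of $t$ pairs have total length at most $L$.
\end{lemma}

\begin{proof}
Put $n_z=|\varphi^{-1}(z)|$. At most $\Delta^r$ vertices are at distance $r$ from $z$, so $\sum_{z'}(2\Delta)^{-\dist_H(z,z')}\le2$. Since $n_zn_{z'}\le(n_z^2+n_{z'}^2)/2$, the sum over ordered pairs is at most $2Q(\varphi)$. This proves \eqref{eq:moment}. In the $t$-th power of its left-hand side, every set of $t$ pairs of total length at most $L$ contributes at least $t!\,(2\Delta)^{-L}$.
\end{proof}

\paragraph{The lower bound for every graph.}
We can now prove the lower bound in (i). Let $G\in\cG(n,m)$ and $X=\cro_\Sigma(G)$, and put
\[
N=\max\{n,g\},\qquad k=\max\{g,AN^2/m\},\qquad y=km/N^2=\max\{A,m/M\}.
\]
Since $m\ge AN$ and $m\le n^2/2$, we have $\max\{g,3\}\le k\le N$. Take $\tilde G$ and $\varphi$ from Lemma~\ref{lem:split}. The $m$ edges of $\tilde G$ are distinct pairs, so convexity and \eqref{eq:moment} give
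\[
(2\Delta)^{-\ell(\tilde G,\varphi)/m}\le Q(\varphi)/m\le C/y .
\]
Therefore $C(m+\sqrt{kX})\ge m\ln(y/C)$. As $y\ge A$ and $A$ is large, this yields $X\ge c\,m^2\ln^2y/k$. Finally, $k\le A(g+n^2/m)$ and $y^2\ge2+m/M$, which gives the required bound.

For $g>n$ we have $M=g$ and $n^2/m\le g$, so the lower bound in (iii) follows as well.

\paragraph{Counting hosts.}
To do better for typical graphs we need to know that there are few hosts. The following estimate uses the standard tree--cotree decomposition \cite{Epp}. We set $0^0=1$.

\begin{lemma}\label{lem:hosts}
Up to isomorphism, there are at most $C^Eg^g$ $g$-hosts with at most $E$ vertices and at most $E$ edges.
\end{lemma}

\begin{proof}
An embedded graph can be made connected by adding fewer than $E$ edges inside its faces. Recording which edges were added costs a factor $4^E$. Cap the boundary of a regular neighbourhood of the connected graph with discs. This gives a cellular embedding with $E'\le2E$ edges in a surface of Euler genus $h\le g$, and it suffices to count these.

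Choose a spanning tree $T$, and a spanning tree of the dual graph that uses only edges outside $T$. Call the edges of the latter cotree edges. By Euler's formula exactly $h$ edges are left over; in particular $h\le E'$.

Walk around $T$ and record a word of length $2E'$ in four letters. They stand for the first side of a tree edge, the second side of a tree edge, an end of a cotree edge, and an end of a leftover edge. Next record how the $2h$ ends of leftover edges are paired and which of these edges are twisted. There are at most $(2h-1)!!\,2^h\le4^{E'}g^g$ possibilities for this.

These data determine the embedded graph formed by $T$ and the leftover edges. It has a single face, which is a disc. The cotree edges are non-crossing chords of this disc with known endpoints, so there are at most $4^{E'}$ possibilities for them. Summing over $E'$ and $h$ completes the proof.
\end{proof}

\paragraph{The union bound.}
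We combine Lemmas~\ref{lem:moment} and~\ref{lem:hosts} in two ways.

\begin{proposition}\label{prop:count}
Let $\max\{n,g\}\le m\le L$ and $q>0$. Call a placement in a $g$-host \emph{short} if its length is at most $L$ and its crowding is at most $q$.
\begin{enumerate}[label=\rm(\alph*)]
\item The number of $G\in\cG(n,m)$ in which some connected subgraph of cycle rank $\beta$ has a short placement is at most
\[
C^L\,g^g\Big(\frac q{n^2}\Big)^{\beta}\,\frac{n^{2m}}{m!}.
\]
\item If $g\ge n$, the number of $G\in\cG(n,m)$ for which some splitting on $2g$ vertices has a short placement is at most
\[
C^L\,n^{8g}\Big(\frac q{n^2}\Big)^{m}\,\frac{n^{2m}}{m!}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Keep in the host only the images of the vertices and one shortest path for each edge. This changes neither length nor crowding, and leaves at most $3L$ vertices and $L$ edges. By Lemma~\ref{lem:hosts} there are at most $C^Lg^g$ hosts to consider. Fix one of them.

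For (a), choose the vertex set of the subgraph in at most $2^n$ ways, and let $a+1$ be its size. Choose a spanning tree of the subgraph in at most $n^a\le n^{2a}/a!$ ways, by Cayley's formula.

The placement is determined by the image of the smallest vertex together with one walk in the host for each tree edge, where the walks have total length at most $L$. There are at most $2^{L+n}$ choices for their lengths and $\Delta^L$ for their steps. This leaves at most $C^L$ placements, and we keep only those with crowding at most $q$.

By Lemma~\ref{lem:moment}, the other $\beta$ edges of the subgraph can be chosen in at most $(2\Delta)^Lq^\beta/\beta!$ ways. The remaining $b=m-a-\beta$ edges of $G$ can be chosen in at most $n^{2b}/b!$ ways. Multiplying these bounds and using $m!/(a!\,\beta!\,b!)\le3^m$ proves (a).

For (b), there are at most $(3L)^{2g}\le e^{3L}(2g)^{2g}$ placements of $2g$ labelled vertices, and $n^{2g}$ maps $\pi$. For a placement with crowding at most $q$, Lemma~\ref{lem:moment} leaves at most $(2\Delta)^Lq^m/m!$ choices for $E(\tilde G)$. These data determine $G$. We may assume $g\le m\le n^2$, and then $g^g(2g)^{2g}n^{2g}\le4^Ln^{8g}$.
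\end{proof}

\paragraph{Typical graphs of any density.}
We prove the lower bound in (ii). Write $X=\cro_\Sigma(G)$, and note that
\begin{equation}\label{eq:total}
|\cG(n,m)|\ge\Big(\frac{n^2}{4m}\Big)^m\ge(4e)^{-m}\,\frac{n^{2m}}{m!}.
\end{equation}
For each $g$ we discard a proportion at most $e^{-m}$ of the graphs. Since $g\le m$, the total proportion discarded in this way tends to zero.

\emph{The case $g>n$.} Put $\theta=n^2/g\ge2A$. Lemma~\ref{lem:split} with $k=N=g$ gives a splitting and a placement of length at most $C(m+\sqrt{gX})$ and crowding at most $q=Cg$.

By Proposition~\ref{prop:count}(b), \eqref{eq:total} and the hypothesis $16g\ln n\le m\ln\theta$, the proportion of graphs for which this length is at most $L\ge m$ is bounded by
\[
C_1^L\,n^{8g}\,\theta^{-m}\le C_1^L\,\theta^{-m/2},
\]
where $C_1\ge e$ is an absolute constant. Take $L=m\ln\theta/(4\ln C_1)$, which is at least $m$ for large $A$. The proportion is then at most $C_1^{-L}\le e^{-m}$. Every other graph satisfies $C(m+\sqrt{gX})>L$. For large $A$ this gives $X\ge c\,m^2\ln^2\theta/g$, as required.

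\emph{The case $g\le n$.} We first check that almost every $G\in\cG(n,m)$ has the following two properties:
\begin{equation}\label{eq:typical}
\sum_vd_v^2\le\frac{m^2\ln n}{n},\qquad\text{some component has at least $m/2$ edges.}
\end{equation}
Two random distinct edges of $K_n$ are adjacent with probability $4/(n+1)$. Hence $\Exp\sum_vd_v^2\le2m+4m^2/n$, and the first property follows from Markov's inequality.

If the second property fails, the components can be divided into two groups with at least $m/4$ edges each. So there is a set $S$ with $|S|\le n/2$ that spans at least $m/4$ edges and is left by none. For a fixed $S$ with $|S|\le n/100$, this has probability at most $2^m(10^{-4})^{m/4}=5^{-m}$. For a fixed larger $S$, it has probability at most $e^{-m/100}$. As $m\ge100n$, the sum over all $S$ is at most $(2/e)^n$.

Let $G$ satisfy \eqref{eq:typical}. It contains a connected subgraph of cycle rank $\beta=\lceil m/3\rceil$, and $\beta-g\ge m/4$. Let $k=\max\{g,k_0\}$, where $k_0$ is a large absolute constant, and assume $n\ge k_0$. Since $k/\ln k\le n/\ln n$, we have $k\sum_vd_v^2\le m^2\ln k$. Proposition~\ref{prop:compress} therefore gives a placement of this subgraph with
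\[
\ell\le C\big(m\sqrt{\ln k}+\sqrt{kX}\big),\qquad Q\le q=Cn^2/k .
\]

By Proposition~\ref{prop:count}(a) and \eqref{eq:total}, the proportion of graphs for which $\ell\le L$, where $L\ge m$, is at most $C_2^Lk^{g-\beta}\le C_2^Lk^{-m/4}$ for an absolute constant $C_2\ge e$. Take $L=m\ln k/(8\ln C_2)$, which is at least $m$ for large $k_0$. The proportion is then at most $e^{-m}$. For all other graphs $\ell>L$, and for large $k_0$ we obtain
\[
X\ge c\,\frac{m^2\ln^2k}{k}\ge c\,\frac{m^2\ln^2(g+2)}{g+1}.
\]
Here $n^2/M=g$, so this is the required bound.

This also bounds the maximum in (ii) from below for large $n$. For the finitely many remaining $n$ it is enough that the crossing number is positive, which follows from (i).

\paragraph{Typical regular graphs.}
We prove the lower bound in (iv). In this paragraph constants may depend on $d$. Put $m=dn/2$. Almost every $d$-regular graph is connected, and thus has cycle rank $\beta$. The number of $d$-regular graphs on $\{1,\dots,n\}$ is
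\[
(1+o(1))\,e^{(1-d^2)/4}\frac{(2m)!}{m!\,2^m(d!)^n}\ge c^m\,\frac{n^{2m}}{m!};
\]
see \cite{Wor} for both facts.

Let $k=\max\{g,k_0\}\le dn$ and $X=\cro_\Sigma(G)$. Proposition~\ref{prop:compress} gives a placement of $G$ with $\ell\le C(m+\sqrt{kX})$ and $Q\le Cn^2/k$. By Proposition~\ref{prop:count}(a), the proportion of $d$-regular graphs that are connected and have $\ell\le L$, where $L\ge m$, is at most $C_3^Lk^{g-\beta}$ for some $C_3\ge e$. Take
\[
L=\frac{(\beta-g)\ln k}{2\ln C_3}.
\]
The ratio $L/m$ exceeds any prescribed constant once $k_0$ and $A_d$ are large. Indeed, if $g\le\beta/2$ then $\beta-g\ge n/4$ and $k\ge k_0$. If $g>\beta/2$, then $k\ge n/4$ and $\beta-g\ge A_dn/\ln n$.

The proportion is thus at most $C_3^{-L}\le e^{-m}$ for each $g$. All other connected graphs satisfy $\sqrt{kX}\ge cL$, which is the required bound. The vanishing of the crossing number for $g>\beta$ was explained in Section~2.

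\paragraph{Drawings of complete graphs.}
It remains to prove the upper bounds. We use a simple gluing rule. Suppose that $E(G)$ is partitioned into subgraphs with $n_i$ vertices, drawn on orientable surfaces of Euler genus $h_i$. Then $G$ can be drawn with the same total number of crossings on an orientable surface of Euler genus at most
\begin{equation}\label{eq:glue}
\sum_i(h_i+2n_i).
\end{equation}
Indeed, take the connected sum, join the copies of each vertex by new edges on new handles, and contract these edges.

The first part of the next proof recovers the bound of \cite{SSSV2}. We include it to cover all ranges of the genus.

\begin{lemma}\label{lem:clique}
For every real $h\ge0$, the graph $K_n$ has a drawing on an orientable surface of Euler genus at most $h$ with at most $C\,\Phi(n,h)$ crossings, where
\[
\Phi(n,h)=\frac{n^4}{h+1}\ln^2\big(2+\min\{h,n^2/h\}\big).
\]
\end{lemma}

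\begin{proof}
For $h<4$ use the plane. For $h\ge n^2$ there is an embedding.

Suppose that $4\le h\le100n$, and let $r$ be maximal with $2^r\le\min\{h/2,n\}$. Consider the de Bruijn multigraph on binary words of length $r$, with an edge from $x_1\dots x_r$ to $x_2\dots x_ry$ for $y\in\{0,1\}$. Its cycle rank is $2^r+1\le h$. Thicken it, with a disc for each vertex and a band for each edge, and cap off to get an orientable surface of Euler genus at most $h$.

Put each vertex of $K_n$ in the disc of an independent uniform word. Route each edge $uv$, $u<v$, along the walk of length $r$ that shifts the word of $u$ into the word of $v$. Use parallel arcs in the bands and straight segments in general position in the discs.

Each of the $r+1$ words on a route is uniform, and disjoint edges have independent routes. So two disjoint edges cross at most $(r+1)^2/2^r$ times in expectation. There are at most $n^3$ pairs of equal or adjacent edges, and each gives at most $(r+1)^2$ crossings. The expected total is at most $2n^4(r+1)^2/2^r\le C\Phi(n,h)$. In particular, for $s\ge2$,
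\begin{equation}\label{eq:block}
\text{$K_{2s}$ can be drawn in Euler genus at most $2s$ with at most $Cs^3\ln^2s$ crossings.}
\end{equation}

Finally, suppose that $100n<h<n^2$, and put $s=\lceil100n^2/h\rceil\le n$. Divide the vertices into at most $2n/s$ blocks of size at most $s$. This partitions the edges into at most $4n^2/s^2$ subgraphs of $K_{2s}$. By \eqref{eq:glue} and \eqref{eq:block}, we get a drawing in Euler genus at most $24n^2/s\le h$ with at most $Cn^2s\ln^2s\le C\Phi(n,h)$ crossings.
\end{proof}

\paragraph{Drawings that match the lower bounds.}
In each case we draw on an orientable surface of Euler genus at most $g/2$ and then move the drawing to $\Sigma$.

For (i), put $s=\min\{n,\lceil5m/n\rceil\}$ and $t=\lfloor n/s\rfloor$. The disjoint union of $t$ copies of $K_s$ has at most $n$ vertices and at least $m$ edges. Deleting edges and adding isolated vertices gives a member of $\cG(n,m)$. Draw each clique by Lemma~\ref{lem:clique} with $h=g/(2t)$, and take the connected sum. Since $s\asymp m/n$ and $t\asymp n^2/m$, the number of crossings is at most
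\[
Ct\,\Phi(s,h)\le C\,\frac{m^3/n^2}{1+gm/n^2}\,\ln^2\Big(2+\min\Big\{\frac{gm}{n^2},\frac mg\Big\}\Big).
\]
This is the expression in (i).

For (ii) and (iv), take an optimal drawing of $K_n$ on $\Sigma$ and map $V(G)$ to its vertices by a random bijection. Each crossing involves two disjoint edges. Both belong to the image of $G$ with probability at most $m^2/\big(\binom n2\binom{n-2}2\big)\le Cm^2/n^4$. So every $G\in\cG(n,m)$ with $n\ge4$ satisfies
\[
\cro_\Sigma(G)\le C\,\frac{m^2}{n^4}\,\Phi(n,g/2)\le C\,\frac{m^2}{g+1}\ln^2\Big(2+\frac{n^2}M\Big).
\]
As $n^2/M\le g$, this also gives the upper bound in (iv).

For (iii), we decompose $G$ greedily into complete bipartite graphs, in the manner of \cite{CES}. Put $\theta=n^2/g\ge16$ and $s=\lceil32m/g\rceil$. The hypothesis gives
\[
s\ln(16\theta)\le66\,\frac mg\ln\theta\le\ln n,
\]
so $n\ge(16\theta)^s\ge16\theta s$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a graph on $n$ vertices with no $K_{s,s}$ has at most $n^{2-1/s}+sn$ edges. By the preceding inequalities, this is at most $g/8$.

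We can therefore remove at most $m/s^2$ edge-disjoint copies of $K_{s,s}$ from $G$ so that at most $g/8$ edges remain. Draw the copies by \eqref{eq:block}, glue them by \eqref{eq:glue}, and give each remaining edge its own handle. The Euler genus is at most $6m/s+g/4\le g/2$, and the number of crossings is at most
\[
Cms\ln^2s\le C\,\frac{m^2}g\ln^2\frac mg .
\]
This completes the proof of Theorem~\ref{thm:main}.

\end{document}
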